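\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corn}{Corollary}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BE}{\mathbb E}
\newcommand{\BK}{\mathbb K}
\newcommand{\BT}{\mathbb T}
\newcommand{\p}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\Mbar}{\overline M}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Unramified invariants in arbitrary dimension]{Unramified Gromov--Witten invariants in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

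\begin{abstract}
Nesterov identified the unramified Gromov--Witten invariants of threefolds with Gopakumar--Vafa invariants. We extend his formula to all dimensions $d\ge3$ and all genera, and we determine how far integrality survives. Under a positivity condition on multiple curves, unramified invariants of genus at most $g$ are always integers if and only if $(d-3)(g-1)\le1$. In this range the formula is given in closed form. In genus one it shows that unramified invariants are Zinger's reduced invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}\label{overview}
Let $X$ be a smooth projective variety of dimension $d\ge3$. Kim, Kresch and Oh \cite{KKO} compactified the space of immersed curves in $X$ by degenerating the target, so that no component of the source is contracted. We write $\langle\cdots\rangle^+$ for the resulting unramified invariants and $\langle\cdots\rangle^-$ for Gromov--Witten invariants. For $d=3$, Nesterov \cite[Theorem 10.5]{N} proved that
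\begin{equation}\label{sine}
\sum_g\langle\gamma_1\cdots\gamma_n\rangle^-_{g,\beta}u^{2g-2}
=\sum_g\langle\gamma_1\cdots\gamma_n\rangle^+_{g,\beta}u^{2g-2}
\Big(\frac{\sin(u/2)}{u/2}\Big)^{2g-2+c_1(X)\cdot\beta}.
\end{equation}
This settled a conjecture of Pandharipande: in Fano and primitive Calabi--Yau classes, unramified invariants are the Gopakumar--Vafa integers.

We study both the formula and the integrality in higher dimensions. The wall-crossing of \cite{N} is valid for every $d$, but for $d\ge4$ it brings in relative invariants as new unknowns. Our first result eliminates them.

Let $\pi$ be the universal curve and $f$ the universal map to $X$, and set $\hat\gamma=\pi_*f^*\gamma$. Given polynomials $P_{h,m}\in\BQ[c_1,\dots,c_d,\psi_1,\dots,\psi_m]$, define
\[
\langle\gamma_1\cdots\gamma_n\,;P_{h_1,m_1}\cdots P_{h_k,m_k}\rangle^-_{g,\beta}
=\int\prod_i\hat\gamma_i\prod_{a=1}^k\frac{\Delta_{J_a}\,P_{h_a,m_a}(c(X),\psi_{J_a})}{m_a!}.
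\]
The integral is over the virtual class of stable maps of degree $\beta$ with markings $J_1\sqcup\dots\sqcup J_k$, where $|J_a|=m_a$. The class $\Delta_J$ is the pullback of the small diagonal of $X^J$, and $c(X)$ is evaluated at a marking in $J_a$. The source may be disconnected, with no connected component contracted. We require that it become connected of genus $g$ when a smooth connected curve of genus $h_a$ is attached along each $J_a$. We call the result the \emph{completed curve}.

\begin{thmA}[Theorem \ref{formula}]
For every $d\ge3$ there are homogeneous polynomials $P_{h,m}$ of degree $(d-3)h+3-2m$, for $h,m\ge1$, such that for all $X$, $g$, $\beta\ne0$ and $\gamma_i\in H^*(X)$,
\begin{equation}\label{main}
\langle\gamma_1\cdots\gamma_n\rangle^+_{g,\beta}
=\sum_{k\ge0}\frac1{k!}\sum_{h_a,m_a\ge1}
\langle\gamma_1\cdots\gamma_n\,;P_{h_1,m_1}\cdots P_{h_k,m_k}\rangle^-_{g,\beta}.
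\end{equation}
They are the unique solution of the triangular system \eqref{system} of Hodge integrals.
\end{thmA}

The sum is finite. For $d=3$ only the linear forms $P_{h,1}$ occur, and the divisor and dilaton equations turn \eqref{main} into a change of variables as in \eqref{sine}.

Unramified maps do not remove multiple covers, so integrality needs a condition on $\beta$. We say that $\beta$ is \emph{$g$-positive} if
\begin{itemize}
\item[(a)] $c_1(X)\cdot B\ge(d-3)g$ for every integral curve $B$ that has multiplicity at least two in an effective cycle of class $\beta$, and
\item[(b)] $\beta$ is primitive, or $c_1(X)\cdot\beta>2(d-3)g$.
\end{itemize}
Irreducible classes are $g$-positive for all $g$. On a threefold with $-K_X$ nef, the $g$-positive classes are exactly the Fano and primitive Calabi--Yau classes.

A class $\gamma\in H^*(X)$ is \emph{K-integral} if it is the lowest term of the Chern character of an element of topological K-theory. Classes of subvarieties are K-integral. By the Atiyah--Hirzebruch spectral sequence, so are all homogeneous integral classes if $d=3$ or if $H^*(X,\BZ)$ has no torsion.

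\begin{thmB}[Theorems \ref{integral} and \ref{failure}]
Fix $d\ge3$ and $g\ge0$. The following are equivalent.
\begin{itemize}
\item[(1)] $(d-3)(g-1)\le1$.
\item[(2)] For every $X$ of dimension $d$ and every $g$-positive class, the unramified invariants of genus at most $g$ with K-integral insertions are integers.
\end{itemize}
If \emph{(1)} fails, then \emph{(2)} already fails in an irreducible Fano class, with no insertions.
\end{thmB}

For example, let $Y$ be a general del Pezzo threefold of degree one, and let $\beta$ be its curve class of degree one. Then
\[
\langle\emptyset\rangle^+_{3,\beta}=-\frac9{2240}\ \text{ on }\p^1\times Y,
\qquad
\langle\emptyset\rangle^+_{2,\beta}=-\frac3{80}\ \text{ on }\p^2\times Y,
\]
although every curve of class $\beta$ has arithmetic genus at most one. Thus Pandharipande's conjecture does not extend to all genera in any dimension $d\ge4$.

The range (1) consists of threefolds, of genus at most one, and of fourfolds in genus two. Threefolds are covered by \eqref{sine}, and in genus zero \eqref{main} has no correction terms. In Section \ref{hodge} we solve the remaining cases. For every $d$,
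\begin{equation}\label{P1}
P_{1,m}=\frac{(-1)^{m-1}(m-1)!}{24}
\Big[\frac{1+c_1+\dots+c_d}{(1-\psi_1)\cdots(1-\psi_m)}\Big]_{\deg=d-2m},
\end{equation}
and for $d=4$,
\begin{equation}\label{P2}
\begin{aligned}
5760\,P_{2,1}&=108c_3+12c_1c_2+(17c_1^2+110c_2)\psi_1+132c_1\psi_1^2+115\psi_1^3,\\
5760\,P_{2,2}&=-98c_1-81(\psi_1+\psi_2).
\end{aligned}
\end{equation}

\begin{corn}
For every $X$ and $\beta\ne0$, the primary unramified invariants of genus one equal Zinger's reduced invariants. For a fourfold, the genus two combination \eqref{main} of Gromov--Witten invariants given by \eqref{P1} and \eqref{P2} is an integer, provided that $\beta$ is $2$-positive and the insertions are K-integral.
\end{corn}

\subsection{Gopakumar--Vafa and reduced invariants}
Outside dimension three, Gopakumar--Vafa numbers have been proposed through formulas in low genus: in genus at most one for Calabi--Yau fourfolds and fivefolds \cite{KP,PZ}, and in genus at most two for holomorphic symplectic fourfolds \cite{COT}. Reduced invariants were introduced by Zinger in genus one, and \eqref{P1} is, up to sign, the polynomial in his comparison theorem \cite{Z1}. Constructions in all genera are given in \cite{CMMP,Xu}. We compare unramified invariants only with those of Zinger.

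Theorem A rests on Nesterov's wall-crossing. The idea of trading tangency conditions for descendants by a triangular system comes from \cite{OP,MP}.

\subsection{Integrality}
For threefolds, integrality was known by symplectic methods \cite{Z2,IP}, and Nesterov asked whether it can be derived from the moduli spaces of unramified maps \cite[Section 1.3]{N}. Our proof does this when $-K_X$ is nef. We show that the twisted sectors contribute nothing to the virtual Kawasaki formula \cite{To,RS}, so that the invariant is an Euler characteristic. A link between K-theoretic and Gopakumar--Vafa integrality appears in genus zero in \cite{CL}.

We do not treat finiteness, or non-primitive Calabi--Yau classes on threefolds. Our counterexamples lie in the first genus outside the range (1), and we make no claim about each individual genus beyond it.

\subsection{Organisation of the paper}
Section \ref{moduli} collects the facts about unramified maps that we need. Theorem A is proved in Section \ref{wall} and made explicit in Section \ref{hodge}. The two directions of Theorem B are proved in Sections \ref{secint} and \ref{cusps}.

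\subsection{Conventions}
The ground field is $\BC$. Chow and cohomology groups have rational coefficients, except in the Kawasaki formula. Projective bundles parametrise lines. The invariants $\langle\gamma_1\cdots\gamma_n\rangle^\pm$ are those of connected curves. The genus of a possibly disconnected curve is $1-\chi(\CO)$.

\section{Moduli spaces of unramified maps}\label{moduli}

\subsection{Unramified maps}
We recall the definitions of \cite{KKO} and \cite[Sections 2--4]{N}. A Fulton--MacPherson (FM) degeneration $p\colon W\to X$ is a tree of components. The root is a blow-up of $X$ at finitely many points. The other components, called \emph{screens}, are blow-ups of $\p(T_xX\oplus\BC)$ at points of $T_xX$. Each screen is glued along its hyperplane at infinity to an exceptional divisor of the component above it. We call these double loci \emph{edges}. Automorphisms of $W$ over $X$ act on screens by translations and scalings.

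An unramified map $f\colon C\to W$ sends exactly the nodes of $C$ to the edges, with equal contact orders on the two branches. It is an immersion elsewhere, and the markings have distinct images. Stability has two parts. An end screen carries two markings or a component whose image is not a line. A screen with one blown-up point carries a marking or a component whose image is not a line through that point.

In the \emph{relative} version, $W$ has $m$ further exceptional divisors, which the possibly disconnected curve $C$ meets with profiles $\eta^1,\dots,\eta^m$. The contact points with one such divisor define a point of
\[
\Pi_\ell=\p(TX)\times_X\dots\times_X\p(TX),\qquad \ell=\ell(\eta).
\]
The moduli spaces are proper Deligne--Mumford stacks of virtual dimension
\begin{equation}\label{vdim}
c_1(X)\cdot\beta+(d-3)(1-g)+n+\sum_j\big(d+\ell(\eta^j)-d|\eta^j|\big).
\end{equation}

An edge has \emph{type} $(h,k,\eta)$ if the whole curve below it has genus $h$, carries $k$ markings and meets the edge with profile $\eta$. Its \emph{weight} is $2h-2+|\eta|+\ell+k/2$. Deleting everything below the edge changes \eqref{vdim} by
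\begin{equation}\label{delta}
\delta(h,k,\eta)=3+(d-3)h-2\ell-d(|\eta|-\ell)-k.
\end{equation}
Nesterov's $\epsilon$-unramified maps have no end screens of weight at most $1/\epsilon$. Instead they may have the degenerate points obtained by contracting such screens. For small $\epsilon$ they are stable maps. For $\epsilon>2$ they are unramified maps with no markings.

\subsection{Obstruction theory}
As in \cite[Section 6]{N}, all maps carry Kim's logarithmic structures \cite{Ki}, which we omit from the notation. Let the contact orders $\eta_i$ over an edge $e$ have least common multiple $r$. Then a family of maps comes with a section $\theta_e$ of a line bundle, such that $\theta_e^r$ is the smoothing parameter of $e$ and $\theta_e^{r/\eta_i}$ is that of the $i$-th node.

FM degenerations with these roots form a smooth algebraic stack $\mathfrak T$. Combining \cite[Theorem 6.1]{N} with the deformations of the source, the deformations and obstructions relative to $\mathfrak T$ are $H^0$ and $H^1$ of
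\[
\CN=\mathrm{cone}\big(T_C^{\log}\to f^*T_W^{\log}\big).
\]
Here the logarithmic tangent bundles take the markings and relative divisors into account. The absolute obstruction space is a quotient of $H^1(C,\CN)$.

A morphism is \emph{virtually smooth} if it is compatible with the obstruction theories and surjective on obstruction spaces. It then has a virtual pullback, which takes the virtual class to the virtual class \cite{Ma}. The virtual pullback of a cycle is supported over the support of that cycle.

\subsection{Cutting and forgetting}
Let $M$ be one of the moduli spaces above. Let $D$ parametrise maps in $M$ with chosen edges $e_1,\dots,e_m$ of fixed types, none below another, with $\theta_{e_j}=0$ and with ordered nodes. Cutting along these edges gives a relative map $C_0\to W_0$ and maps from curves $C_1,\dots,C_m$ to trees of screens. Let $R$ be the moduli space of the former and $Q$ that of the latter. Both map to $\Pi=\prod_j\Pi_{\ell_j}$.

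\begin{lemma}\label{cut}
The morphisms $D\to M$, $D\to R$ and $Q\to\Pi$ are virtually smooth. The morphism $D\to R\times_\Pi Q$ is \'etale, and the relative obstruction theory of $D\to R$ is pulled back from $Q\to\Pi$.
\end{lemma}

\begin{proof}
This is the usual splitting argument. The morphism $D\to M$ is \'etale locally the base change of a boundary stratum of $\mathfrak T$. That stratum is a finite gerbe over the fibre product of the stack of targets $W_0$ and the stack of trees of screens, and the latter is smooth over $X^m$.

Stability is a condition on individual screens. Hence a point of $R\times_\Pi Q$ glues to a unique map. The choice of its logarithmic structure is \'etale, by \cite[Lemma 7.9.1]{Ch}; see also \cite[Proposition 8.6]{N}. The obstruction theories are related by the triangle
\[
\bigoplus_j\CN|_{C_j}(-\text{contact points})\to\CN\to\CN|_{C_0}.
\]
Its first term governs the deformations of the $C_j$ with fixed contact points and has no $H^2$.
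\end{proof}

We also use \cite[Propositions 9.1 and 9.2]{N}: forgetting a marking of a relative unramified map is a virtually smooth morphism. These are stated for profiles equal to $(1)$. The proofs do not use this restriction, since for any profile the curves contracted by the stabilisation are trees of rational curves.

\begin{lemma}\label{forget}
Forgetting a relative divisor of profile $(1)$ is a virtually smooth morphism of relative dimension one.
\end{lemma}

\begin{proof}
Glue to the divisor an end screen containing a line with two new markings. This can be done in a unique way, and it identifies the relative space with a stratum $D$. Now forget the two markings.
\end{proof}

\begin{lemma}\label{hat}
We have $\langle\gamma_1\cdots\gamma_n\rangle^+_{g,\beta}=\int_{[\Mbar^+_{g,0}(X,\beta)]^\vir}\prod_i\hat\gamma_i$.
\end{lemma}

\begin{proof}
The morphism forgetting a marking factors through the universal curve $\mathcal C$. The map to $\mathcal C$ is an isomorphism away from the nodes and the fibres of $f$ through the other markings, and this locus is finite over the base. For an integral substack $V$ of the base, the virtual pullback of $[V]$ has dimension $\dim V+1$. It therefore pushes forward to $[\mathcal C|_V]$. The claim follows by induction on $n$.
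\end{proof}

\subsection{A quotient presentation}

\begin{lemma}\label{quotient}
The stack $\Mbar^+_{g,n}(X,\beta)$ is the quotient of a quasi-projective scheme by a linearised action of a product of general linear groups.
\end{lemma}

\begin{proof}
By \cite[Lemmas 3.6--3.8]{N}, neither the weight nor $|\eta|$ increases from an edge to one directly below it, and both stay the same only across an unstable screen. Let $b_e$ be twice the sum of these two numbers. It is an integer, constant in families, and strictly decreasing down the tree.

The screens below $e$ form a Cartier divisor $W_e$ in a versal family of targets. For $A$ ample on $X$ and an integer $K$, we obtain a line bundle
\[
\mathcal L=p^*A\otimes\CO\Big(-\sum_eK^{b_e}W_e\Big)
\]
on the universal target. On the screen below $e$ it is $K^{b_e}$ times the hyperplane class minus $\sum_{e'}K^{b_{e'}}E_{e'}$, where the $E_{e'}$ are the exceptional divisors. This is ample once $K$ exceeds the number of edges, which is bounded. Taking $A$ sufficiently positive makes $\mathcal L$ relatively ample, and then $f^*\mathcal L$ is relatively ample too.

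Let $U$ be the bundle of bases of $H^0(W,\mathcal L^a)$ and $H^0(C,f^*\mathcal L^a)$ for $a\gg0$. Automorphisms act faithfully on the pair $(C,W)$, so $U$ is a separated algebraic space. The embedded target and the graph of $f$ define an equivariant quasi-finite morphism from $U$ to a $(\BC^*)^2$-torsor over a locally closed subscheme of a product of Hilbert schemes. This morphism is quasi-affine by Zariski's main theorem.
\end{proof}

\section{Wall-crossing}\label{wall}

\subsection{The wall-crossing formula}
Let $V_{h,k,\eta}$ be the vertex space of \cite[Section 8.2]{N}. It parametrises maps of type $(h,k,\eta)$ to the fibres of $\p(TX\oplus\BC)$, and $\BC^*$ scales $TX$ with weight $z$. Write $T_z$ for $TX$ with this action. For an equivariant class $A$, set
\[
I(z,A)=\prod_j\eta_j\cdot e(T_z)\cdot
\widetilde\ev_*\Big(\frac{A\cap[V_{h,k,\eta}^{\BC^*}]^\vir}{e(N^\vir)}\Big)\in H^*(\Pi_\ell)[z^{\pm1}].
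\]
It is homogeneous of degree $\delta(h,k,\eta)+\deg A$. Let $[\ ]_+$ denote the part with non-negative powers of $z$.

Applying \cite[Theorem 8.9]{N} at every wall between $\epsilon\ll1$ and $\epsilon>2$ gives
\begin{equation}\label{wc}
\langle A\rangle^-=\sum_{s\ge0}\frac1{s!}\sum
\Big\langle A_0\ \Big|\ \prod_{i=1}^s[I(z,A_i)]_+\big|_{z=-\Psi_i}\Big\rangle^+.
\end{equation}
The inner sum is over the ways of splitting the source into a relative map with no markings and $s$ vertices of positive weight, and $A=A_0A_1\cdots A_s$ is the corresponding splitting of the integrand. The brackets on the right are relative unramified invariants, with relative cotangent classes $\Psi_i$. The wall $1/\epsilon=d_0$ accounts for the vertices of weight $d_0$.

In \cite{N}, $A$ is a product of descendants. The proof uses only two properties of $A$. It is defined on the master spaces, and on a locus with distinguished end screens it is the product of a class of the same kind on the remaining map and of classes from the vertex spaces. We need the following integrands, which have both properties.
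\begin{itemize}
\item The class $\hat\gamma$. It comes from the remaining map, because screens are contracted in $X$.
\item The class $\Delta_JP(c(T_W),\psi_J)$. Markings map to the smooth locus of the universal target. We let $T_W$ be its relative tangent bundle, and $\Delta_J$ the pullback of the small diagonal of its $J$-th fibre power. This class vanishes on a locus where $J$ is distributed among several parts, since the markings then have different images in $W$. Otherwise it comes from the part containing $J$.
\end{itemize}
For stable maps $W=X$, and these are the classes of Section \ref{overview}. The connectedness and the genus of the completed curve are locally constant on all the spaces involved. Hence \eqref{wc} applies to each bracket in \eqref{main}.

\subsection{The vertex}
Let $T$ be the standard representation of $GL_d$, with Chern classes $c_i$. Set $\rho(y)=\sum_ic_i(-y)^{d-i}$ and
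\[
\CR_\ell=H^*_{GL_d}(\p(T)^\ell)=\BQ[c_1,\dots,c_d,w_1,\dots,w_\ell]/(\rho(w_1),\dots,\rho(w_\ell)),
\]
where $w_j$ is the first Chern class of the $j$-th tautological line. This is a polynomial ring in $c_1$ over $H^*_{PGL_d}(\p(T)^\ell)$. The elements $w_j$, and $\rho(tw_j)$ for $0\le t<1$, have non-zero rational leading coefficients. We invert them in Laurent series in $1/c_1$, and write $[\ ]_+$ for the polynomial part. The specialisation $T=T_z$ sends $c_1$ to $c_1(X)+dz$ and the coefficient ring to $H^*(\Pi_\ell)$. It therefore respects $[\ ]_+$.

Given polynomials $P_{h,m}$ and $\eta\in\BZ_{>0}^\ell$, define
\begin{multline}\label{Idef}
I_{h,\eta}=\prod_{j=1}^\ell\prod_{i=1}^{\eta_j-1}\rho(iw_j/\eta_j)^{-1}\\
\cdot\sum_{k\ge0}\frac1{k!}\sum_{h_a,m_a}\int
\frac{c_d^{1-b}\,e(\BE^\vee\otimes T)}{\prod_j(w_j/\eta_j-\psi_j)}
\prod_{a=1}^k\frac{c_d^{m_a-1}P_{h_a,m_a}(c,\psi_{J_a})}{m_a!}.
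\end{multline}
The integral is over possibly disconnected stable curves with $\ell$ contact points and with markings $J_1\sqcup\dots\sqcup J_k$, and $\BE$ is the Hodge bundle. Each of the $b$ connected components carries a contact point, and the completed curve is connected of genus $h$. Unstable components are included by the rules
\[
\int_{\Mbar_{0,1}}\frac1{y-\psi_1}=y,\qquad
\int_{\Mbar_{0,2}}\frac{\psi_2^a}{y-\psi_1}=(-y)^a.
\]
If $\deg P_{h,m}=(d-3)h+3-2m$, then $I_{h,\eta}$ has degree $\delta(h,0,\eta)$.

\begin{lemma}\label{vertex}
Sum $I(z,A)$ over the integrands in \eqref{main} without $\hat\gamma$, and over the vertices whose completed curve has $t$ connected components, with prescribed genera $h^i$ and contact points $\eta^i$. The result is $c_d^{1-t}\prod_iI_{h^i,\eta^i}$, specialised at $T=T_z$.
\end{lemma}

\begin{proof}
We apply virtual localisation \cite{GP}. A fixed map consists of curves contracted to the origin and of totally ramified covers, of degrees $\eta_j$, of lines through the origin. All markings lie over the origin, so $T_W=T_z$ and $\Delta_J=c_d^{|J|-1}$.

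A contracted component contributes $e(\BE^\vee\otimes T)/c_d$. The $j$-th node contributes $c_d/(w_j/\eta_j-\psi_j)$. Deformations of the $j$-th cover are $T$-valued polynomials of degree at most $\eta_j$, and the $i$-th coefficient has Euler class $\rho(iw_j/\eta_j)$. The coefficient $i=0$ cancels the factor $c_d$ of the node. The coefficient $i=\eta_j$ is fixed and accounts for the direction of the line. Finally, the automorphisms of the covers cancel $\prod_j\eta_j$.
\end{proof}

\subsection{The correction terms}

\begin{prop}\label{solve}
There are unique polynomials $P_{h,m}$, symmetric in the $\psi_j$ and homogeneous of degree $(d-3)h+3-2m$, such that
\begin{equation}\label{system}
[I_{h,\eta}]_+=0\quad\text{for all }h\ge1\text{ and all }\eta.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $h$ and then on $\ell$. Only the $P_{h',m}$ with $h'\le h$ occur in $I_{h,\eta}$. If $P_{h,m}$ occurs, it uses up the whole genus. The curve then has $m$ rational components, each with one marking, and so $m\le\ell$. The equations with $\ell(\eta)=\ell$ thus prescribe
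\[
\Phi_\eta(P)=\Big[\frac{P(c,-w_1/\eta_1,\dots,-w_\ell/\eta_\ell)}{\prod_j\prod_{i=1}^{\eta_j-1}\rho(iw_j/\eta_j)}\Big]_+
\]
for $P=P_{h,\ell}$ in terms of polynomials already found. It suffices to show that the $S_\ell$-equivariant map
\[
(\Phi_\eta)_\eta\colon\BQ[c,\psi_1,\dots,\psi_\ell]\to\bigoplus_{\eta\in\BZ_{>0}^\ell}\CR_\ell
\]
is bijective. In each degree only finitely many $\eta$ are involved.

Every $P$ has a unique expansion
\[
P=\sum_{\kappa\in\BZ_{>0}^\ell}p_\kappa\prod_j\prod_{i=1}^{\kappa_j-1}\rho(-i\psi_j),
\]
where $p_\kappa$ has degree less than $d$ in each $\psi_j$. Since $\rho(w_j)=0$, the map $\Phi_\eta$ kills the term $\kappa$ unless $\kappa_j\le\eta_j$ for all $j$. It sends the term $\kappa=\eta$ to $p_\eta(c,-w_j/\eta_j)$. The monomials of degree less than $d$ in each $w_j$ form a basis of $\CR_\ell$ over $\BQ[c]$. Hence the map is block triangular with invertible diagonal blocks.
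\end{proof}

\begin{thm}\label{formula}
Formula \eqref{main} holds with the polynomials of Proposition \ref{solve}.
\end{thm}

\begin{proof}
Apply \eqref{wc} to the right-hand side of \eqref{main}. Group the terms by the genera and contact points of the connected components of each completed vertex. The conditions imposed on the relative map depend only on these data. By Lemma \ref{vertex}, each vertex then inserts $[c_d^{1-t}\prod_iI_{h^i,\eta^i}]_+$.

For $h\ge1$, the series $I_{h,\eta}$ has only negative powers of $z$ by \eqref{system}. The same holds for $I_{0,\eta}$ with $\eta\ne(1)$, because $\delta(0,0,\eta)<0$. Finally, $I_{0,(1)}=w_1$. For $t\ge2$, the product therefore has degree at most $t-d(t-1)<0$ in $z$.

The only vertex with non-zero truncation is thus a single line without markings. It has weight zero and does not occur in \eqref{wc}. Only the term $s=0$ remains, and it is the left-hand side of \eqref{main} by Lemma \ref{hat}.
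\end{proof}

\section{Hodge integrals}\label{hodge}

We now check that \eqref{P1} and \eqref{P2} solve \eqref{system}. Equations of negative degree hold automatically. Write $c(y)=\sum_ic_iy^i$.

\begin{lemma}\label{indep}
An element of degree at most $d-\ell$ has zero polynomial part if it vanishes under the substitution
\[
c(y)=(1+w_1y)\cdots(1+w_\ell y)(1+q_1y+\dots+q_{d-\ell}y^{d-\ell}).
\]
\end{lemma}

\begin{proof}
The substitution is the restriction to the linearly independent tuples in $\p(T)^\ell$, and it commutes with $[\ ]_+$. The complement has codimension $d-\ell+1$, so the restriction is injective in degrees at most $d-\ell$.
\end{proof}

\subsection{Genus one}

\begin{prop}\label{genusone}
The polynomials $P_{1,m}$ are given by \eqref{P1}.
\end{prop}

\begin{proof}
We have $\delta(1,0,\eta)\ge0$ only for $\eta=(1^\ell)$ with $2\ell\le d$, and then the degree is $d-2\ell$. Put $x_j=1/w_j$, and let $s_j$ be commuting variables of square zero. For a set $S$ of indices write $x_S=\sum_{j\in S}x_j$ and $s_S=\prod_{j\in S}s_j$. Define $u$ and $\phi$ by
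\[
u=\sum_js_je^{x_ju},\qquad \phi(y)=\sum_js_jx_je^{x_ju}\frac y{y+x_j}.
\]
Lagrange inversion gives $e^{yu}=\sum_Ss_S\,y(y+x_S)^{|S|-1}$. Applying this with $y$ and with $y+x_j$, we find
\[
J(y):=\sum_Ss_S\,y^2(y+x_S)^{|S|-2}=e^{yu}(1-\phi(y)).
\]
The standard evaluations in genus zero and one \cite{DW,FP} read
\begin{gather*}
\int_{\Mbar_{0,S\sqcup\{0\}}}\frac1{(1-y\psi_0)\prod_{j\in S}(1-x_j\psi_j)}=(y+x_S)^{|S|-2},\\
24\sum_{S\ne\emptyset}s_S\int_{\Mbar_{1,S}}\frac{c_d-c_{d-1}\lambda_1}{\prod_{j\in S}(1-x_j\psi_j)}
=-c_d\log(1-\phi(\infty))-c_{d-1}u.
\end{gather*}
With the choice \eqref{P1}, it follows that $24\,w_1\cdots w_\ell\,I_{1,(1^\ell)}$ is the coefficient of $s_1\cdots s_\ell$ in
\[
-c_d\log(1-\phi(\infty))-c_{d-1}u+[y^d]\,c(y)\log J(y),
\]
where the last term is expanded at $y=0$.

The coefficient of $s_1\cdots s_\ell$ in $\log J$ has denominator $\prod_j(1+w_jy)$. After the substitution of Lemma \ref{indep}, its product with $c(y)$ is a polynomial in $y$. We may therefore expand at infinity instead, where
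\[
\log J=yu+\log(1-\phi(\infty))+O(1/y).
\]
The three terms cancel.
\end{proof}

\begin{cor}
Primary unramified invariants of genus one equal Zinger's reduced invariants.
\end{cor}

\begin{proof}
The descendant-free case of \cite[Theorem 1B]{Z1} states that the standard invariant minus the reduced one is $-\sum_m\langle\gamma_1\cdots\gamma_n;P_{1,m}\rangle^-_{1,\beta}$, with $P_{1,m}$ as in \eqref{P1}. Indeed, the classes $\tilde\psi$ used there are pulled back by forgetting the primary markings, which amounts to inserting the $\hat\gamma_i$. Now apply Theorem \ref{formula}.
\end{proof}

\subsection{Fourfolds in genus two}

\begin{prop}
For $d=4$, the polynomials $P_{2,m}$ are given by \eqref{P2}, and they vanish for $m\ge3$.
\end{prop}

\begin{proof}
Only $\eta=(1)$ and $\eta=(1,1)$ have non-negative degree. We know that $24P_{1,1}=c_2+c_1\psi_1+\psi_1^2$ and $24P_{1,2}=-1$. In genus two, Mumford's relations give
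\[
e(\BE^\vee\otimes T)=c_4^2-c_3c_4\lambda_1+c_3^2\lambda_2-(c_2c_3-c_1c_4)\lambda_1\lambda_2.
\]
Put $e_1=x_1+x_2$ and $e_2=x_1x_2$. For $\alpha=1,\lambda_1,\lambda_2,\lambda_1\lambda_2$, the values of
$5760\int_{\Mbar_{2,2}}\alpha/((1-x_1\psi_1)(1-x_2\psi_2))$ are, respectively \cite{Fa,FP},
\[
5e_1^5-10e_1^3e_2+9e_1e_2^2,\qquad 12e_1^4-12e_1^2e_2+2e_2^2,\qquad 7e_1^3,\qquad 2e_1^2+2e_2.
\]
The one-point values follow from the string equation.

\smallskip
\textit{Case $\eta=(1)$.} Write $x=1/w$. The terms of $5760\,I_{2,(1)}$ other than $P_{2,1}$ are
\begin{multline*}
5c_4^2x^5-12c_3c_4x^4+7c_3^2x^3-2(c_2c_3-c_1c_4)x^2\\
+10\big((c_2x+c_1)(c_4x^2-c_3x)+c_4x\big)+5c_2^2x-120c_4x.
\end{multline*}
The first line comes from genus two. The second comes from genus one with $P_{1,1}$, from genus zero with two copies of $P_{1,1}$, and from genus zero with $P_{1,2}$. As a Laurent polynomial in $w$, this sum is the polar part of
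\[
\rho(w)\big(5\rho(w)x^5-2c_3x^4+22c_1x^2-120x\big).
\]
The regular part of this product is $5760\,P_{2,1}(c,-w)$ as given in \eqref{P2}. Since $\rho(w)=0$, we get $I_{2,(1)}=0$.

\smallskip
\textit{Case $\eta=(1,1)$.} Curves with one connected component contribute to $5760\,I_{2,(1,1)}$ the product of $e_2$ with
\begin{align*}
&c_4^2(5e_1^5-10e_1^3e_2+9e_1e_2^2)-c_3c_4(12e_1^4-12e_1^2e_2+2e_2^2)\\
&\quad+7c_3^2e_1^3-2(c_2c_3-c_1c_4)(e_1^2+e_2)\\
&\quad+10\big((c_2e_1+2c_1)(c_4(e_1^2-e_2)-c_3e_1)+2c_4e_1-c_3\big)\\
&\quad+(5c_2^2e_1+10c_1c_2)-120c_4e_1+(108c_3+12c_1c_2).
\end{align*}
These are the same four contributions as before, followed by genus zero with $P_{2,1}$. Under the substitution of Lemma \ref{indep}, the product becomes
\[
118q_1+27(w_1+w_2)=118c_1-91(w_1+w_2).
\]
Two components joined by $P_{1,2}$ contribute
\[
-10\sum_j(c_4x_j^3-c_3x_j^2+c_2x_j)=-10(2c_1-w_1-w_2).
\]
The total is $98c_1-81(w_1+w_2)$, which is cancelled by $5760\,P_{2,2}(c,-w_1,-w_2)$.
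\end{proof}

\section{Integrality}\label{secint}

In this section we assume $(d-3)(g-1)\le1$, that is, $(d-3)g\le d-2$.

\subsection{Curves in screens}
The assumption enters only through the following lemma.

\begin{lemma}\label{codim}
Let $h\le g$. The contact points of all edges of type $(h,k,\eta)$ lie in a closed subset of $\Pi_\ell$ of codimension greater than $\delta(h,k,\eta)$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Suppose that $\eta=(1^\ell)$ and that the contact points are linearly independent. We show by induction on the number of screens that every connected component of the curve below the edge has genus zero.

Every component over the first screen meets the hyperplane at infinity. Hence the curve over this screen is the normalisation of its image in $\p^d$. A connected component $\Gamma$ of the image meets the hyperplane transversally in $\ell'$ independent points. These impose independent conditions on $H^0(\CO_\Gamma(a))$ for all $a\ge1$, so $h^0(\CO_\Gamma(a))=1+a\ell'$.

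Thus $\Gamma$ has arithmetic genus zero. It is a tree of smooth rational curves, and the branches through any point have independent tangent directions. The induction hypothesis applies to the next edges, and attaching forests of rational curves at these points creates no cycle.

\smallskip
\textit{Step 2.} There is nothing to prove if $\delta<0$, so let $\delta\ge0$. By \eqref{delta},
\[
0\le\delta\le d+1-2\ell-d(|\eta|-\ell).
\]
This forces $\eta=(1^\ell)$. If $\ell=1$, then $h=0$ by Step 1 and $k\ge2$ by stability, which gives $\delta<0$. So $\ell\ge2$, and then $\delta\ge0$ implies $h\ge1$. By Step 1 the contact points are dependent. This is a condition of codimension $d-\ell+1>\delta$.
\end{proof}

\subsection{Twisted sectors}
Let $M=\Mbar^+_{g,n}(X,\beta)$, with virtual dimension $v$ and evaluation map $\ev\colon M\to X^n$. A connected component $F$ of the inertia stack parametrises pairs $(f,\sigma)$ of a map and an automorphism. The $\sigma$-invariant part of the obstruction theory defines a class $[F]^\vir$.

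\begin{prop}\label{sector}
If $\beta$ is $g$-positive and $\sigma\ne1$ on $F$, then $[F]^\vir$ is represented by a cycle whose support has image of dimension less than $v$ in $X^n$.
\end{prop}

\begin{proof}
Call an edge $e$ \emph{neutral} if $\sigma$ preserves it and acts trivially on the line containing $\theta_e$. Let $W_0$ be the union of the components joined to the root by paths of neutral edges. Then $\sigma$ is the identity on $W_0$. This is clear on the root, and across a neutral edge $\sigma$ can only act by a translation, which has finite order.

Let $e_1,\dots,e_m$ be the edges leaving $W_0$, with types $(h_j,k_j,\eta^j)$. They are preserved by $\sigma$ and are not neutral, so the $\theta_{e_j}$ vanish on $F$ and do not enter its obstruction theory. We may therefore cut along these edges in families. We replace $F$ by a finite \'etale cover to order the edges and the $\sigma$-orbits of nodes over them. Let $C_0$ be the curve over $W_0$.

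\smallskip
\textit{Case 1: $\sigma$ is trivial on $C_0$.} Then $m\ge1$. We pass to inertia stacks and invariant parts in Lemma \ref{cut}. This shows that $F$ is \'etale over $R\times_\Pi IQ$, and that $[F]^\vir$ is pulled back from the refined product of $[R]^\vir$ and $[IQ]^\vir$ over the smooth variety $\Pi$.

Write $[IQ]^\vir$ as a rational combination of pushforwards of smooth varieties $V$. After blowing up $V$, we may assume that $V\to\Pi$ factors through a resolution $Z$ of the closure of its image. The corresponding part of the product is the pushforward of
\[
(V\to Z)^!\,(Z\to\Pi)^!\,[R]^\vir.
\]
The class $[R]^\vir$ has dimension $v+\sum_j\delta(h_j,k_j,\eta^j)$. Since $h_j\le g$, Lemma \ref{codim} shows that $(Z\to\Pi)^![R]^\vir$ has dimension less than $v$. The claim follows because $\ev$ factors through $R$.

\smallskip
\textit{Case 2: $\sigma$ is not trivial on $C_0$.} Let $\bar C=C_0/\sigma$. Since $f$ is an immersion, a power of $\sigma$ that fixes a smooth point of $C$ in $C_0$ is trivial near that point. A power that fixes a node of $C_0$ acts on its two branches by inverse roots of unity, because the edge is neutral. Hence $C_0\to\bar C$ is an admissible cover, branched only at nodes and contact points, and its degree is locally constant on $\bar C$.

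The map $\bar C\to W_0$ is a relative unramified map, since stability depends only on images and markings. Its roots $\theta_e$ are powers of the original ones. We obtain a morphism from $F$ to a relative space $\bar R$. The complex $\CN|_{C_0}$ is the pullback of the complex $\bar\CN$ of $\bar C$. The induced map on relative obstructions is the surjection
\[
H^1(C,\CN)^\sigma\to H^1(C_0,\CN)^\sigma=H^1(\bar C,\bar\CN),
\]
so $F\to\bar R$ is virtually smooth.

Let $\bar\beta$ be the degree of $\bar C$, and let $\bar\eta^j$ be its profiles, of lengths $\bar\ell_j$. By Lemma \ref{forget}, we may forget all divisors with $\bar\eta^j=(1)$ and $k_j=0$. This gives a virtually smooth morphism $F\to R'$ through which $\ev$ factors. It remains to show that the virtual dimension $v'$ of $R'$ is less than $v$.

Identifying the $\bar\ell_j$ contact points for each $j$ makes $\bar C$ connected. Therefore $\bar g=g(\bar C)+\sum_j(\bar\ell_j-1)$ is non-negative. By \eqref{vdim},
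\begin{multline*}
v-v'=\big(c_1(X)\cdot(\beta-\bar\beta)-(d-3)g\big)+(d-3)\bar g\\
+\sum_{j\text{ kept}}\big(2\bar\ell_j-3+d(|\bar\eta^j|-\bar\ell_j)+k_j\big).
\end{multline*}
Every connected component of $\bar C$ reaches the root. So $\beta-\bar\beta$ is a non-empty sum of multiple components of the cycle $(pf)_*[C]$, and the first bracket is non-negative by (a). Each term of the last sum is non-negative, and it is positive if $\bar\ell_j\ge2$.

If all $\bar\ell_j=1$, then $\bar C$ is connected, and $\beta=a\bar\beta$ with $a\ge2$. In this case the first bracket is positive by (b).
\end{proof}

\subsection{The Kawasaki formula}
We use the virtual Kawasaki formula \cite{To}, in the form given by \cite[Corollary 1.4]{RS} and the covariance of the Riemann--Roch map \cite{KS}. It applies to a proper Deligne--Mumford stack $M$ with a perfect obstruction theory and a presentation as in Lemma \ref{quotient}. For a morphism $\ev$ to a smooth projective variety, here $X^n$, it states that
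\begin{equation}\label{kawasaki}
\mathrm{ch}(\ev_*\CO^\vir_M)\,\mathrm{td}(X^n)=\sum_F\ev_*(\alpha_F\cap[F]^\vir).
\end{equation}
The sum is over the components of the inertia stack. Each $\alpha_F$ is a polynomial in Chern classes with complex coefficients, and $\alpha_F=\mathrm{td}(T^\vir_M)$ where $\sigma=1$.

\begin{thm}\label{integral}
Let $(d-3)(g-1)\le1$. If $\beta$ is $g$-positive and the $\gamma_i$ are K-integral, then $\langle\gamma_1\cdots\gamma_n\rangle^+_{g,\beta}\in\BZ$.
\end{thm}

\begin{proof}
We may assume that $\gamma_1\times\dots\times\gamma_n$ lies in $H^{2v}(X^n)$. It is the lowest term of $\mathrm{ch}(\kappa)$ for a class $\kappa$ in the topological K-theory of $X^n$. Pair \eqref{kawasaki} with $\mathrm{ch}(\kappa)$. The left-hand side gives an integer by the Riemann--Roch theorem of Atiyah and Hirzebruch. By Proposition \ref{sector}, the terms with $\sigma\ne1$ have dimension less than $v$ and give zero. The terms with $\sigma=1$ give $\langle\gamma_1\cdots\gamma_n\rangle^+_{g,\beta}$.
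\end{proof}

A $g$-positive class is $h$-positive for all $h\le g$. So this proves that (1) implies (2) in Theorem B.

\section{Cuspidal curves}\label{cusps}

A cusp gives an edge of profile $(2)$, and $\delta(g,0,(2))=(d-3)(g-1)-2$. This number is non-negative exactly outside the range of Theorem \ref{integral}. We show that cusps then do contribute.

\begin{thm}\label{failure}
Let $(d,g)=(4,3)$, or let $d\ge5$ and $g=2$. There are a smooth projective variety of dimension $d$ and an irreducible Fano class $\beta$ on it such that $\langle\emptyset\rangle^+_{g,\beta}\notin\BZ$.
\end{thm}

\subsection{Del Pezzo fibrations}
Let $S=\p^s$, $r=d-s\ge3$ and $V=\bigoplus_{i=1}^r\CO_S(-a_i)$ with $a_i\ge0$. The line bundle $\CO(1)$ on $B=\p(V)$ is globally generated. Choose general sections $\alpha_4$ of $\CO(4)$ and $\alpha_6$ of $\CO(6)$, and set
\[
X=\{y^2=x^3+\alpha_4(\xi)x+\alpha_6(\xi)\}\subset\big((V\oplus\CO\oplus\CO)\setminus0\big)/\BC^*,
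\]
where $(\xi,x,y)$ have weights $(1,2,3)$. The variety $X$ is smooth where $\xi\ne0$ by Bertini's theorem. Along $\xi=0$ we have $xy\ne0$, so $X$ is smooth there and the action is free. The locus $Z=\{\alpha_4=\alpha_6=0\}\subset B$ is smooth of codimension two.

Fixing $[\xi]\in B$ gives a Weierstrass cubic in $X$. Its class $\beta$ is contracted in $S$ and has degree one on $\CO(1)$, so it is irreducible. By adjunction, $c_1(X)\cdot\beta=r-1$.

A curve of class $\beta$ that meets $\xi=0$ has constant $[\xi]$, and one that does not maps isomorphically onto a line in $B$. So every curve of class $\beta$ is a Weierstrass cubic or a smooth rational curve. The cuspidal ones are parametrised by $Z$.

At the cusp, the tangent line of the normalisation is $\CO(1)$, and the tangent cone is a line $\lambda=\CO(2)$ in $TX$. Let $\nu=\mathrm{Hom}(\lambda,TX/\lambda)$. The Euler sequence gives, in the K-theory of $Z$,
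\begin{equation}\label{nu}
\nu-\CO(1)=T_S(-2)+V(-1)-\CO(-2)-\CO(4).
\end{equation}
Here and below, all twists are by $\CO_B(1)$.

\subsection{The moduli space}
Fix $g\ge2$ and $1<1/\epsilon<3/2$. Let $M$ be the space of $\epsilon$-unramified maps of class $\beta$ from connected curves of genus $g$ without markings. These maps may have simple ramification points, and their end screens have weight at least two.

A vertex of weight one without markings has rational components and $|\eta|>\ell$, so $\delta<0$. By \cite[Theorem 8.9]{N}, we therefore have $\langle\emptyset\rangle^+_{g,\beta}=\deg[M]^\vir$.

\begin{prop}\label{cuspspace}
The source of every map in $M$ is the union of the normalisation $C_0$ of a cuspidal cubic and an admissible double cover $C_1$ of genus $g$, attached at a ramification point $q$. The stack $M$ is smooth and maps with degree $1/2$ to $Z\times[\Mbar_{0,2g+2}/S_{2g+1}]$. Its obstruction bundle has class
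\[
T_S(-1)+\nu\otimes\BK-\CO(1)\otimes\BT,
\]
where $\BT=T_qC_1$ and $\BK$ is the part of $H^1(C_1,\omega_{C_1}^{-1}(-q))$ that is odd under the covering involution. The bundle $\BK$ has rank $g-1$ and contains $\BT$ as a subbundle.
\end{prop}

\begin{proof}
\textit{Step 1: closed points.} The curve $C_0$ over the root normalises a curve of class $\beta$. Stability excludes edges with $|\eta|=1$. Below a node of a cubic there can only be one screen with a smooth conic, which gives genus one. So the cubic is cuspidal, and there is one edge at the root, of profile $(2)$.

The curve in every screen has degree two. In the first screen it is a smooth conic or a double cover of a line, and a conic would give genus zero. Below a double cover of a line, the profile is $(2)$, or $(1,1)$ with equal contact points. The next screen then contains a smooth conic of weight one, two distinct parallel lines, or a double cover of a line. The first two would be unstable end screens.

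Thus the screens contain a tree of lines $\Lambda$ of direction $\lambda$, and $\pi\colon C_1\to\Lambda$ is an admissible double cover. It is branched at $\infty=\pi(q)$ and at $2g+1$ further smooth points. Stability of the map is stability of $\Lambda$ with these points. Conversely, such a pointed tree and a point of $Z$ determine the map.

The involution $\iota$ of $C_1$, extended by the identity on $C_0$ and $W$, is generically the only non-trivial automorphism. It negates the parameter $\theta$ of the first edge, which smooths $q$, and it fixes the other $\theta_e$. We split deformations and obstructions into even and odd parts under $\iota$.

\smallskip
\textit{Step 2: the root.} Near the points in question, the relative space $R$ parametrises maps $\p^1\to X$ whose differential vanishes at $t=0$. Over an Artin ring, such a map is a point of $S$ together with polynomials $\xi,x,y$ in $t$ of degrees at most $1,2,3$. A substitution $t\mapsto t/(1-at)$ and a rescaling remove the linear terms. Then $\xi$ is constant and
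\[
x=x_0+x_2t^2,\qquad y=y_0+y_2t^2+y_3t^3,
\]
with $x_2$ and $y_3$ invertible. The odd terms of the equation of $X$ give $y_0=y_2=0$. The even terms then give $x_0=\alpha_4=\alpha_6=0$ and $y_3^2=x_2^3$. After scaling $t$, we see that this part of $R$ is isomorphic to $Z$.

By \eqref{vdim}, its obstruction bundle has rank $s$. We have $f^*T^{\log}_{W_0}=f^*TX(-2q)$, and $X\to S$ is smooth at a general point of the cubic. Hence $H^1(C_0,\CN)$ surjects onto
\[
T_S\otimes H^1(\CO_{C_0}(-2q))=T_S\otimes T_q^*C_0=T_S(-1).
\]
Moving the centre of the blow-up gives a constant section of $T_S\otimes\CO_{2q}$, which maps to zero. So the obstruction bundle of $R$ is $T_S(-1)$.

\smallskip
\textit{Step 3: the even part.} The bundle $T_W^{\log}$ is $p^*TX$ twisted by a line bundle. Hence the logarithmic normal bundle of $\Lambda$ is $N_\Lambda=\nu\otimes T^{\log}_\Lambda$. The sheaf $\CN|_{C_1}$ is an extension of $\pi^*N_\Lambda$ by an even torsion sheaf. The even part of $H^1(C_1,\CN(-q))$ is therefore $H^1(\Lambda,N_\Lambda(-\infty))$.

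Filter $N_\Lambda(-\infty)$ by the components of $\Lambda$, following the order of the tree. A line with $k$ blown-up points contributes $\nu\otimes\CO_{\p^1}(-k)$. Its $H^1$ is spanned by the deformations of $W$ that move these points off the line. So the morphism $D\to R$ of Lemma \ref{cut} has no even relative obstructions.

\smallskip
\textit{Step 4: the odd part.} Write $\omega=\omega_{C_1}$. The inclusion $\omega^{-1}(-q)\subset\pi^*T_\Lambda^{\log}$ has even cokernel. So the odd part of $R\Gamma(C,\CN)$ is that of $\nu\otimes R\Gamma(C_1,\omega^{-1}(-q))$.

Stability of $\Lambda$ implies that $\omega$ is nef, and it has positive degree. Hence $H^0(\omega^{-1})=0$. It follows that $\BK$ has rank $(3g-2)-(2g-1)=g-1$, and that the coboundary $\BT\to\BK$ is injective at every point. The odd tangent and obstruction spaces of $M$ are the kernel and cokernel of a map
\[
T_qC_0\otimes\BT\to\nu\otimes\BK,
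\]
whose source is the line of $\theta$. We claim that this map is injective.

Suppose that an odd first-order deformation has $\theta=\varepsilon$. The target is undeformed, the other nodes persist, and near $q$ the source is $tu=\varepsilon$. Choose local coordinates on $X$ in which the cusp is $(x,y,\dots)=(t^2,t^3,0,\dots,0)$. Then $y/x$ is a coordinate on $W$ near $f(q)$ that vanishes on $\Lambda$. Its pullback is $t+\varepsilon\cdot(\text{regular})$, which on $C_1\setminus q$ equals $\varepsilon(1/u+\text{regular})$. The normal displacement of $C_1$ is thus a section of $\pi^*N_\Lambda$ with a simple pole at $q$. Its odd part is a non-zero section of $\nu\otimes\omega^{-1}$, a contradiction.

So $\iota$ acts trivially on the deformation space and $\theta$ vanishes on $M$. By Step 3, $M$ is smooth over $Z$. The degree follows from Step 1, and the obstruction bundle from Steps 2--4.
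\end{proof}

Set $\psi=-c_1(\BT)$. It is half the cotangent class at $\infty$ on $\Mbar_{0,2g+2}$. On a fibre of $M\to Z$ we therefore have
\begin{equation}\label{psi}
\int\psi^{2g-1}=\frac1{2^{2g}(2g+1)!}.
\end{equation}

\subsection{Proof of Theorem \ref{failure}}
\textit{Case $d=4$.} Take $s=1$ and $V$ trivial, so that $X=\p^1\times Y$. The virtual dimension in genus three is zero. The locus $Z$ consists of $24$ copies of $\p^1$, and $\int_Ze(T_S(-1))=48$. Let $\BK'=\BK/\BT$, which is the odd part of $H^1(\omega^{-1})$. On a fibre of $M\to Z$, the rest of the obstruction bundle has Euler class $\psi^2c_1(\BK')^3$.

The coboundary for $\omega^{-1}\subset\omega^{-1}(2q)$ gives a map $\BT^{\otimes3}\to\BK'$. It is an isomorphism wherever $\omega(-2q)$ is nef. If the first line of $\Lambda$ has $k$ smooth branch points other than $\infty$ and $k'$ nodes, then $\omega$ has degree $k+2k'-3$ above it. When $k'=0$ we have $k=7$. So the degree is at least two whenever this line has five or more special points.

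On the remaining boundary divisors, $\psi^2=0$. Hence $\psi^2c_1(\BK')=-3\psi^3$, and by \eqref{psi},
\[
\langle\emptyset\rangle^+_{3,\beta}=48\cdot\frac{-27}{2^6\cdot7!}=-\frac9{2240}.
\]

\textit{Case $d\ge5$.} Take $s=2$. The virtual dimension in genus two is zero, and $\BK=\BT$. By Proposition \ref{cuspspace} and \eqref{psi},
\[
\langle\emptyset\rangle^+_{2,\beta}=-\frac1{1920}\int_Ze(T_S(-1))\,c_{d-5}(\nu-\CO(1)).
\]
Let $H=c_1(\CO_B(1))$, and let $L$ be the hyperplane class of $S$. Since $[Z]=24H^2$, formula \eqref{nu} shows that the invariant is $-N/80$, where
\[
N=\int_S\mathrm{Res}_{H=0}\ \frac{H^2\,e(T_S(-1))\,c(T_S(-2))}{(1-2H)(1+4H)}
\prod_{i=1}^{d-2}\frac{1-H-a_iL}{H-a_iL}.
\]
For $d=5$ and $V$ trivial, $N=3$. In general, $N$ is a polynomial in the $a_i$ of degree at most two with integer coefficients, because
\[
\frac{1-H-aL}{H-aL}=\frac{1-H}H+(1-2H)\Big(\frac{aL}{H^2}+\frac{a^2L^2}{H^3}\Big).
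\]

Put $k=d-5$ and reduce modulo $5$, so that $1+4H\equiv1-H$. The coefficients of $a_1a_2$ and $a_1^2$ in $N$ become
\begin{align*}
[H^k]\,(1-2H)^3(1-H)^k&=(-1)^k\Big(1+6k+12\binom k2+8\binom k3\Big),\\
[H^k]\,(1-2H)^2(1-H)^{k+1}&=(-1)^k\Big(k+1+4\binom{k+1}2+4\binom{k+1}3\Big).
\end{align*}
Modulo $5$, the two brackets depend only on $k$ modulo $5$. For $k=0,\dots,4$ the first equals $1,7,25,63,129$. For $k=2$ the second equals $19$.

So $N$ is a non-zero polynomial over $\mathbb F_5$ of degree at most two, and we can choose $a_i\ge0$ with $5\nmid N$. Then $-N/80$ is not an integer. \qed

\end{document}
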